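\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}

\title[Cox rings and curves with one place at infinity]{Cox rings of surfaces associated with curves with one place at infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal found generators of the Cox ring, and bases of all its graded pieces, for a class of compactifications of $\cc^2$ associated with curves with one place at infinity. We give a short proof of his theorem. Each Puiseux root of a section is moved, within its own field, to the nearest root of a generator, and the ultrametric inequality shows that no order of pole increases. We also recover his description of the global Enriques semigroup, and the invariance under equisingularity of this semigroup and of the Zariski semigroup at infinity.
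\end{abstract}

\maketitle

\section{Introduction}

Fix a line $L=\{H=0\}$ in $\pp^2$. An integral curve has \emph{one place at infinity} if it meets $L$ in a single point and has a single branch there. Let $\cV$ be the class of pencils $V=\cc\langle F,H^{\deg F}\rangle$ in which $F=F_1^{a_1}\cdots F_k^{a_k}$ and every $F_j$ defines such a curve, and let $\cV_1$ be the subclass with $F=F_1$. Blowing up the base points of $V$ gives a compactification $X_V$ of $\cc^2=\pp^2\setminus L$. Campillo, Piltant and Reguera \cite{CPR02,CPR05} studied the cones of curves and the line bundles of these surfaces. Galindo and Monserrat \cite{GM05} proved that some of them are Mori dream spaces, i.e.\ have finitely generated Cox rings; see \cite{GM16,GMMP} for related families. Mondal \cite{Mon13} treated all the $X_V$, together with a larger class $S_{pol}$ of normal compactifications of $\cc^2$.

\begin{thm}[Mondal; see Theorem \ref{cox}, Proposition \ref{pol} and Corollary \ref{pencil}]
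Let $X\in S_{pol}$, or let $X=X_V$ with $V\in\cV$. In suitable coordinates $(x,y)$ there are polynomials $f_1,\dots,f_m$ such that the sections of any divisor supported at infinity have a basis made of products $x^af_1^{\gamma_1}\cdots f_m^{\gamma_m}$. In particular the Cox ring of $X$ is finitely generated. For $X_V$ one can take the approximate roots of the $F_j|_{\cc^2}$.
\end{thm}

The purpose of this article is to give a simpler proof. We keep the outer frame of Mondal's argument: factor a section over $K=\cc((x^{-1}))$, replace each factor by a power of some $f_k$, and cancel leading terms. The difficulty is to find one replacement that works for all curves at infinity at once. In \cite{Mon13} this is done by selecting a closest valuation, truncating a root and matching Puiseux pairs. Pole orders of polynomials of different degrees are then compared by a computation over their conjugates \cite[Claims 4.5.1, 4.5.2 and Lemma 7.6]{Mon13}.

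We use the following rule instead. An irreducible factor of degree $n$ is the norm of $y-\psi$ from $K_n=\cc((x^{-1/n}))$ to $K$. \emph{Replace it by the norm of $y-\alpha$, where $\alpha$ is nearest to $\psi$ among the roots of the $f_k$ that lie in $K_n$.} The rule does not mention the curves at infinity. The new norm is automatically a power of some $f_k$ and has the right degree. Both norms are products over the same group, so they can be compared factor by factor, and no pole order has to be computed. The proof, in Section \ref{coxsection}, uses only the Newton--Puiseux theorem and the data in the statement.

Improving a polynomial on a set by moving its roots towards that set is an old device, familiar from Fej\'er's theorem on extremal polynomials \cite{Fej}. The approximation property in Lemma \ref{best} is a form of the classical maximal contact property of semiroots (see \cite{PP}). Apart from \cite{Mon13}, the closest results we know are those of Delgado, Galindo and N\'u\~nez \cite{DGN} on generating sequences for finitely many divisorial valuations of a local ring, and of Stainsby \cite{Sta}, who proves an analogue of Lemma \ref{move} for integral closures by means of Okutsu--Montes representations.

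Section \ref{background} fixes notation, and Section \ref{surfaces} introduces the generators and explains why they exist on $S_{pol}$. Section \ref{coxsection} proves the main theorem. The last two sections are applications. Section \ref{semigroups} describes the Enriques and Zariski semigroups. Section \ref{pencils} treats $X_V$ by a local argument, and recovers Mondal's answer to the question of \cite{CPR02} on equisingular pencils. We do not revisit the results of \cite{Mon13} on numerical curvettes, and our criterion for base points has a different form from \cite[Theorem 5.7]{Mon13}.

\section{Background}\label{background}

\subsection{Degree-wise Puiseux series}
Let $K_n:=\cc((x^{-1/n}))$ and $K:=K_1$. By the Newton--Puiseux theorem, $\bar K:=\bigcup_nK_n$ is algebraically closed and $K_n$ is its only subfield of degree $n$ over $K$. The Galois group $G_n$ of $K_n/K$ multiplies $x^{1/n}$ by $n$-th roots of unity. For $\psi\in K_n$ the norm
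\[
N_n(y-\psi):=\prod_{\sigma\in G_n}(y-\sigma\psi)
\]
is a power of the minimal polynomial of $\psi$ over $K$. Every monic irreducible element of $K[y]$ of degree $n$ is such a norm.

Let $\xi$ be an indeterminate. On $\bar K[\xi]$ we write $\deg$ for the degree in $x$, with $\deg 0=-\infty$. It is additive on products, is invariant under conjugation over $K$, and satisfies the ultrametric inequality $\deg(A\pm B)\le\max\{\deg A,\deg B\}$.

We call $f\in\cc[x,y]$ a \emph{one-place polynomial} if it is monic in $y$ and irreducible in $K[y]$. Up to constant factors, these are the irreducible polynomials involving $y$ whose curves have one place at infinity. Indeed, the places where $x$ has a pole correspond to the irreducible factors over $K$, and there are further places at infinity exactly when the leading coefficient in $y$ has a zero.

\subsection{Semidegrees}
Throughout, $X$ is a normal complete surface containing $\cc^2$ as an open subset, and $\Gamma_1,\dots,\Gamma_N$ are the components of $X\setminus\cc^2$. The \emph{semidegree} $\delta_i$ is the order of pole along $\Gamma_i$, and $\vec\delta:=(\delta_1,\dots,\delta_N)$. We fix coordinates with $\delta_i(x)>0$ for all $i$; a general linear change achieves this. Each $\delta_i$ has a \emph{generic series} $\theta_i=\phi_i+\xi x^{r_i}$, unique up to conjugacy. Here $r_i\in\mathbb Q$, all exponents of $\phi_i\in\bar K$ exceed $r_i$, and
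\begin{equation}\label{delta}
\delta_i(h)=\delta_i(x)\deg h(x,\theta_i)\qquad(h\in\cc[x,y]);
\end{equation}
see \cite[Chapter 4]{FJ} and \cite{Mon11}. We use \eqref{delta} to extend $\delta_i$ to $K[y]$.

\section{Surfaces admitting systems of semiroots}\label{surfaces}

Let $\theta$ be either a series $\phi\in\bar K$ or a generic series $\phi+\xi x^r$. Read the terms of $\phi$ in order of decreasing degree. The least common denominator of the exponents read so far takes values $1=n_0<n_1<\dots<n_l$, and it jumps at the \emph{characteristic exponents} $s_1>\dots>s_l$. Put $s_{l+1}:=r$ if $\theta$ is generic, and $s_{l+1}:=-\infty$ otherwise.

\begin{defn}
A \emph{system of semiroots} of $\theta$ is a list $g_0,\dots,g_l$ of one-place polynomials such that each $g_j$ has a root $\alpha_j\in K_{n_j}$ with $\deg(\theta-\alpha_j)\le s_{j+1}$.
\end{defn}

Such systems are part of the data of the main theorem. Their existence comes from the following classical result.

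\begin{thm}[Abhyankar--Moh \cite{AM}]\label{AMthm}
Let $f$ be a one-place polynomial with a root $\psi$, and let $n_0,\dots,n_l$ be the integers attached to $\psi$. Let $g_j\in\cc[x][y]$ be the unique monic polynomial of degree $n_j$ with $\deg_y(f-g_j^{n_l/n_j})<n_l-n_j$. Then these \emph{approximate roots} $g_0,\dots,g_l=f$ form a system of semiroots of $\psi$.
\end{thm}

See also \cite[Theorem 5.1 and Corollary 5.3]{PP}, applied in the variables $1/x$ and $y/x^M$ with $M$ large.

By definition, $X\in S_{pol}$ if the \emph{key forms} of every $\delta_i$, which are analogues in $\cc[x,x^{-1},y]$ of MacLane's key polynomials, are polynomials. We need only one standard property of them: the last key form of $\delta_i$ is the minimal polynomial over $K$ of a series $\psi_i$ with $\deg(\psi_i-\phi_i)\le r_i$ \cite[Proposition 2.20]{Mon17}.

\begin{prop}\label{pol}
If $X\in S_{pol}$, then every $\theta_i$ has a system of semiroots.
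\end{prop}

\begin{proof}
The last key form of $\delta_i$ is a one-place polynomial. The characteristic exponents of its root $\psi_i$ are the $l$ characteristic exponents of $\phi_i$, possibly followed by numbers $\le r_i$. Since $\deg(\theta_i-\psi_i)=r_i$, its approximate roots $g_0,\dots,g_l$ form a system of semiroots of $\theta_i$.
\end{proof}

\section{The Cox ring}\label{coxsection}

For $\vec d\in\zz^N$ put $\Gamma_{\vec d}:=\sum_i d_i\Gamma_i$ and
\[
R_{\vec d}:=H^0\bigl(X,\mathcal O(\Gamma_{\vec d})\bigr)=\{h\in\cc[x,y]:\vec\delta(h)\le\vec d\,\},
\]
where vectors are compared coordinatewise. The $\Gamma_i$ form a basis of the class group, and the Cox ring is
\[
R(X)=\bigoplus_{\vec d}R_{\vec d}\,T^{\vec d}\subseteq\cc[x,y][T_1^{\pm1},\dots,T_N^{\pm1}].
\]
If $h=c(x)y^b+(\text{lower powers of }y)\in K[y]$ with $c\ne0$, its \emph{leading exponent} is $e(h):=(\deg c,b)$.

\begin{thm}\label{cox}
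Let $\cF=\{f_1,\dots,f_m\}$ be any finite family of one-place polynomials that contains a system of semiroots of each $\theta_i$. Let $\cG$ be the set of products $x^af_1^{\gamma_1}\cdots f_m^{\gamma_m}$ with $a,\gamma_k\ge0$. Let $\cG_{\vec d}:=\cG\cap R_{\vec d}$, the set of those with
$a\vec\delta(x)+\sum_k\gamma_k\vec\delta(f_k)\le\vec d$.
\begin{enumerate}
\item The $\cc$-algebra $R(X)$ is generated by $T_1,\dots,T_N$, $xT^{\vec\delta(x)}$ and the $f_kT^{\vec\delta(f_k)}$.
\item For every $\vec d\in\zz^N$, the set $\cG_{\vec d}$ spans $R_{\vec d}$.
\item Any choice of one element of $\cG_{\vec d}$ for each exponent in $e(\cG_{\vec d})$ is a basis of $R_{\vec d}$. In particular $\dim R_{\vec d}=|e(\cG_{\vec d})|$.
\end{enumerate}
\end{thm}

\begin{rem}
The polynomials $f_{ij}$ allowed in \cite[Theorem 4.5]{Mon13} are, up to constant factors, systems of semiroots of the $\theta_i$. The three assertions of that theorem are the case $\cF=\{y\}\cup\{f_{ij}\}$ of the above, and its set $\mathcal E'_{\vec d}$ is our $e(\cG_{\vec d})$.
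\end{rem}

For a finite family $\cF$ of one-place polynomials, let $Z_n$ be the set of those roots of its members that lie in $K_n$. It is finite and stable under $G_n$.

\begin{lemma}\label{best}
The family $\cF$ contains a system of semiroots of $\theta$ if and only if
\begin{equation}\label{star}
\text{for all $n$ and all $\psi\in K_n$, some $\alpha\in Z_n$ satisfies }\deg(\theta-\alpha)\le\deg(\theta-\psi).\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\cF$ contains such a system, and let $j\le l$ be the largest index with $n_j\mid n$. Then $\alpha_j\in Z_n$. Unless $s_{j+1}=-\infty$, the series $\theta$ has a term of degree $s_{j+1}$, and $\psi$ cannot cancel it: if $j<l$ its exponent is not in $\frac1n\zz$, and if $j=l$ its coefficient is $\xi$. In all cases $\deg(\theta-\psi)\ge s_{j+1}\ge\deg(\theta-\alpha_j)$.

For the converse, apply \eqref{star} with $n=n_j$ to the sum of the terms of $\theta$ of degree $>s_{j+1}$.
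\end{proof}

\begin{lemma}\label{move}
In the setting of Theorem \ref{cox}, for every nonzero $h\in\cc[x,y]$ there is $g\in\cG$ with $e(g)=e(h)$ and $\vec\delta(g)\le\vec\delta(h)$.
\end{lemma}

\begin{proof}
Write $h$ as some $c\in\cc[x]$ times a product of monic irreducible elements of $K[y]$. As $e$ and $\vec\delta$ are additive on products, we may treat each factor separately. For $c$ take $x^{\deg c}$.

For a factor $N_n(y-\psi)$, choose $\alpha\in Z_n$ with $\deg(\psi-\alpha)$ minimal and take $N_n(y-\alpha)$. This is a power of a member of $\cF$, and both norms have leading exponent $(0,n)$. Fix $i$. By \eqref{star} there is $\alpha'\in Z_n$ with $\deg(\theta_i-\alpha')\le\deg(\theta_i-\psi)$. The choice of $\alpha$ and the ultrametric inequality give
\[
\deg(\psi-\alpha)\le\deg(\psi-\alpha')\le\deg(\theta_i-\psi),
\qquad\text{and hence}\qquad
\deg(\theta_i-\alpha)\le\deg(\theta_i-\psi).
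\]
Each $\sigma\in G_n$ preserves $Z_n$ and $\deg$, so $\sigma\alpha$ is a point of $Z_n$ nearest to $\sigma\psi$. The same argument therefore gives $\deg(\theta_i-\sigma\alpha)\le\deg(\theta_i-\sigma\psi)$. Summing over $\sigma$ and using \eqref{delta}, we get $\delta_i(N_n(y-\alpha))\le\delta_i(N_n(y-\psi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
Let $B\subseteq\cG_{\vec d}$ be chosen as in (3). Its elements have distinct leading exponents, so they are linearly independent. By Lemma \ref{move}, every nonzero $h\in R_{\vec d}$ has the same leading exponent as some element of $B$. Subtracting a scalar multiple of that element gives zero or lowers $e(h)=(a,b)$, in the order that compares $b$ first and then $a$. This is a well-ordering of $\zz_{\ge0}^2$, so $B$ spans $R_{\vec d}$. This proves (3) and (2). Assertion (1) follows, because for $g=x^a\prod_kf_k^{\gamma_k}\in\cG_{\vec d}$ we have
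\[
gT^{\vec d}=T^{\vec d-\vec\delta(g)}\bigl(xT^{\vec\delta(x)}\bigr)^a\prod_k\bigl(f_kT^{\vec\delta(f_k)}\bigr)^{\gamma_k}.\qedhere
\]
\end{proof}

\section{Global Enriques and Zariski semigroups}\label{semigroups}

The \emph{global Enriques semigroup} $P^{st}(X)$ consists of the $\vec d$ for which $|\Gamma_{\vec d}|$ has a member containing no $\Gamma_i$. The \emph{global Zariski semigroup} $\tilde P(X)$ consists of the $\vec d$ for which $|\Gamma_{\vec d}|$ has no base point. For the \emph{Zariski semigroup at infinity} $\tilde P_\infty(X)$ one asks only that there be no base point outside $\cc^2$.

\begin{cor}\label{semi}
Keep the hypotheses of Theorem \ref{cox}.
\begin{enumerate}
\item $\vec d\in P^{st}(X)$ if and only if for each $i$ some $g\in\cG_{\vec d}$ has $\delta_i(g)=d_i$.
\item $P^{st}(X)$ is the smallest set that contains $0$, $\vec\delta(x)$ and the $\vec\delta(f_k)$ and is closed under sums and coordinatewise maxima.
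\item A point $P\in X$ is not a base point of $|\Gamma_{\vec d}|$ if and only if there is $g\in\cG_{\vec d}$ such that the closure of $\{g=0\}\subset\cc^2$ misses $P$, and $\delta_i(g)=d_i$ whenever $P\in\Gamma_i$.
\end{enumerate}
\end{cor}

\begin{proof}
The member of $|\Gamma_{\vec d}|$ given by $h\in R_{\vec d}$ is the closure of its divisor on $\cc^2$ plus $\sum_i(d_i-\delta_i(h))\Gamma_i$. Fixed components and base points can be tested on the spanning set $\cG_{\vec d}$, which gives (1) and (3). Moreover $P^{st}(X)=\{\vec\delta(h):0\ne h\in\cc[x,y]\}$. This set is closed under sums (take products) and maxima (take general linear combinations). By (1), each of its elements is a maximum of vectors $\vec\delta(g)$ with $g\in\cG$, which gives (2).
\end{proof}

\section{The case of pencils}\label{pencils}

Let $O\in L$ be the point at infinity of the line $x=0$. In this section $X\to\pp^2$ is a nonempty sequence of point blow-ups with centres over $L\setminus\{O\}$, and $\Gamma_1$ is the strict transform of $L$. Since $1/x$ is a local equation of $L$ away from $O$, all $\delta_i(x)$ are positive.

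A centre $P$ is \emph{free} if it lies on only one curve at infinity of the surface on which it is blown up. A one-place polynomial \emph{crosses} $P$ if its curve, on that surface, passes through $P$ smoothly and transversally to the curve at infinity.

\begin{lemma}\label{coordinates}
Let $P$ be a free centre on the curve $\Gamma$, and let $p$ be the order of pole of $x$ along $\Gamma$. Let $C$ be a smooth branch at $P$ transversal to $\Gamma$. There are analytic coordinates $(t,w)$ at $P$ with $\Gamma=\{t=0\}$, $C=\{w=0\}$ and
\[
x=t^{-p},\qquad y=\beta+x^sw,\qquad\text{where }\beta\in\cc((t))=K_p,\quad s\in\tfrac1p\zz.
\]
\end{lemma}

\begin{proof}
Take for $t$ a $p$-th root of $1/x$, and for $w$ an equation of $C$. Off $\Gamma$ the functions $x,y$ are coordinates, so their Jacobian $-pt^{-p-1}\partial y/\partial w$ is a power of $t$ times a unit. Integrating in $w$ gives $y-y(t,0)=t^qw\cdot(\text{unit})$ with $q\in\zz$. Absorb the unit into $w$.
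\end{proof}

\begin{prop}\label{cross}
\mbox{}
\begin{enumerate}
\item If the curve of a one-place polynomial $f$ passes through a free centre $P$, then some approximate root of $f$ crosses $P$.
\item If every free centre is crossed by a member of $\cF$, then $\cF$ satisfies the hypothesis of Theorem \ref{cox}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take coordinates as in Lemma \ref{coordinates}. On the branch of $f$ at $P$, the function $w$ is a Puiseux series of positive order in $t$. So $f$ has a root $\psi$ with $\deg(\psi-\beta)<s$. By Theorem \ref{AMthm} and Lemma \ref{best}, some approximate root $g$ has a root $\alpha\in K_p$ with $\deg(\psi-\alpha)\le\deg(\psi-\beta)<s$. The unique branch of $g$ at infinity is then $w=(\alpha-\beta)x^{-s}\in t\,\cc[[t]]$, so $g$ crosses $P$.

(2) We verify \eqref{star} for the curves at infinity in order of appearance. A curve crossing the first centre meets $L$ once, transversally, so it is a line. Its equation is a system of semiroots of $\theta_1=\xi x$.

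Let $E$ be an exceptional curve, and let $P\in\Gamma$ be the last free centre onto which $E$ maps. Apply Lemma \ref{coordinates} to a member of $\cF$ that crosses $P$, so that $\beta\in Z_p$. We reach $E$ by blowing up $P$ and then only nodes of the curve at infinity. Hence the order along $E$ is a monomial valuation in $(t,w)$, say with weights $u,v>0$. It is therefore computed by the substitution $y=\beta+\xi x^r$, where $r=s-v/(up)$. So \eqref{star} for $E$ asks, given $\psi\in K_n$, for some $\alpha\in Z_n$ with
\[
\deg(\beta-\alpha)\le\max\{r,\deg(\beta-\psi)\}.
\]
The same condition with $s$ in place of $r$ is \eqref{star} for $\Gamma$, which holds by induction. This settles the case $\deg(\beta-\psi)\ge s$.

If $\deg(\beta-\psi)<s$, then $t=x^{-1/p}$ and $w=(\psi-\beta)x^{-s}$ have negative degree, so the formal arc $x=\tau^{-n}$, $y=\psi$ is centred at $P$. As $1/x$ is a $p$-th power near $P$, its order $n$ along this arc is divisible by $p$. Thus $\beta\in Z_n$, and we take $\alpha=\beta$.
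\end{proof}

\begin{cor}\label{pencil}
Let $V\in\cV$, and choose linear coordinates such that $F(O)\ne0$. Then Theorem \ref{cox} and Corollary \ref{semi} hold for $X_V$, with $\cF$ the family of approximate roots of the $F_j|_{\cc^2}$ (scaled to be monic in $y$).
\end{cor}

\begin{proof}
Each centre lies on both the zero divisor and the polar divisor of $F/H^{\deg F}$. At a free centre the only curve at infinity must be polar, so the strict transform of some $\{F_j=0\}$ passes through it. Now apply Proposition \ref{cross}.
\end{proof}

Two pencils in $\cV$ are \emph{equisingular at infinity} if their curves $\{FH=0\}$ are equisingular along $L$, by a correspondence that respects $L$ and the multiplicities $a_j$. Their infinitely near base points then correspond, so they satisfy the hypothesis of the next result, which recovers \cite[Corollary 6.4]{Mon13}.

\begin{cor}
Let $V,V'\in\cV$. Suppose that the curves at infinity on $X_V$ and $X_{V'}$ can be numbered, starting with the strict transforms of $L$, so that their intersection matrices agree. Then the two surfaces have the same $\dim R_{\vec d}$ for all $\vec d$, the same $P^{st}$ and the same $\tilde P_\infty$. If $V,V'\in\cV_1$, they also have the same $\tilde P$.
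\end{cor}

\begin{proof}
Call an exceptional curve an \emph{end} if it meets only one other curve at infinity. The curve $E_P$ created by blowing up $P$ is an end exactly when $P$ is free and no later free centre lies on $E_P$. For each end $E=E_P$, choose a polynomial $f_E$ that crosses $P$; one exists by the preceding proof. A polynomial that crosses a free centre on $E_P$, with $P$ free, also crosses $P$. By descending induction the $f_E$ cross all free centres, so we may take $\cF=\{f_E\}$. Put also $f_{\Gamma_1}:=x$.

The closure of $\{f_E=0\}$ meets the curve at infinity once, transversally, at a point lying only on $E$. It is linearly equivalent to $\sum_i\delta_i(f_E)\Gamma_i$. The intersection matrix is invertible, so it determines $\vec\delta(f_E)$, and for an end it determines $\deg_yf_E=\delta_1(f_E)$. It also determines which of these closures and of the $\Gamma_i$ meet at infinity. Theorem \ref{cox}(3) and Corollary \ref{semi} express $\dim R_{\vec d}$, $P^{st}$ and $\tilde P_\infty$ in terms of these data alone.

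For $V\in\cV_1$ the $\Gamma_i$ generate the cone of curves of $X_V$ \cite{CPR02}. So $R_{\vec d}\ne0$ implies $\vec d\ge0$, that is, $1\in R_{\vec d}$. Then there is no base point in $\cc^2$, and hence $\tilde P=\tilde P_\infty$.
\end{proof}

\end{document}
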